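\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HN}{HN}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\add}{add}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\T{\mathcal{T}}
\def\cL{\mathcal{L}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\e{\epsilon}
\def\s{\sigma}
\def\bi{\mathbf{i}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Harder--Narasimhan automata in type $A_n$]{Harder--Narasimhan automata and $q$-deformed continued fractions for the 2-Calabi--Yau category of type $A_n$}
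\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We construct a finite Harder--Narasimhan automaton for the 2-Calabi--Yau category of the $A_n$ quiver, for every $n$ and every stability condition.
Such automata were previously known in rank two.
Spherical objects correspond bijectively to paths in the automaton, and their graded Harder--Narasimhan multiplicities are products of matrices over $\N[q^{-1}]$ taken along these paths.
This extends the continued fraction formula for $q$-deformed rational numbers to all ranks.
Every pseudo-Anosov braid has a power that is represented by a closed path.

In types $D$ and $E$ we prove a weaker statement: the multiplicities transform under an explicit piecewise linear action of the braid group that depends on $q$.

\section{Introduction}

\subsection{Harder--Narasimhan automata}
Let $\C_n$ be the 2-Calabi--Yau (2-CY) category of the $A_n$ quiver, on which the braid group $B_{n+1}$ acts by spherical twists.
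Given a stability condition $\tau$, the vector $\HN_\tau(X)$ counts the indecomposable summands of the Harder--Narasimhan (HN) factors of an object $X$.
A summand $M[k]$, with $M$ of phase in $[0,1)$, contributes $q^k$ to the coordinate indexed by $M$.

Bapat, Becker, and Licata~\cite{BBL} proved that for spherical objects of $\C_2$ these vectors encode the $q$-deformed rationals of Morier-Genoud and Ovsienko~\cite{MO}.
This refines a bijection of Rouquier and Zimmermann~\cite{RZ}.
Their tool, introduced by Bapat, Deopurkar, and Licata~\cite{BDL1}, is a \emph{$\tau$-HN automaton}.
This is a directed graph with the following data.
\begin{enumerate}
\item Each vertex $R$ carries a set $S_R$ of objects, and a coordinate map from $S_R$ to a $\Z[q^{\pm}]$-module. On $S_R$, the vector $\HN_\tau$ is a linear function of the coordinates.
\item Each edge $R'\to R$ carries a braid $g$ with $gS_{R'}\subset S_R$, and a linear map that takes the coordinates of $X$ to those of $gX$.
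\end{enumerate}
Braids do not act linearly on HN vectors, and an automaton isolates a part of the action that is linear.
The difficulty is to reach every spherical object with only finitely many vertices and edges.

Automata have been constructed in rank two~\cite{BDL1,BBL,Heng}.
Their construction in higher rank, and their use in studying autoequivalences, is posed as an open problem in~\cite[\S1.2]{BBL}.
In this paper we solve that problem in type $A$.

\subsection{Continued fractions in higher rank}
The spherical objects in the standard heart $\A$ of $\C_n$ form a finite set, whose elements we call \emph{arcs}.
The cohomology objects $H^d(X)$ of any spherical object $X$ are direct sums of arcs.
Let $v(X)$ be the vector whose coordinate at an arc $M$ is
\[v_M(X)=\sum_d\,(\text{multiplicity of $M$ as a summand of $H^d(X)$})\,q^{-d}.\]
This is $\HN_\tau(X)$ for a degenerate standard stability condition, as used in~\cite{BBL}.
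Let $\supp X$ be the set of arcs $M$ with $v_M(X)\neq0$.

\begin{theorem}\label{main}
For every $n$ there is a finite directed graph $\Theta_n$, whose vertices are sets of arcs, and whose edges $e$ carry positive braids $g_e$ and matrices $A_e$ over $\N[q^{-1}]$, with the following properties.
\begin{enumerate}
\item If $e\colon R'\to R$ is an edge and $X$ is spherical with support $R'$, then $g_eX$ has support $R$ and $v(g_eX)=A_ev(X)$.
\item Up to shift, every spherical object is $X=g_{e_k}\cdots g_{e_1}M$ for a unique path $e_1,\dots,e_k$ (with $k\geq0$) that starts at a one-element vertex $\{M\}$. For this object,
\[v(X)=A_{e_k}\cdots A_{e_1}v(M).\]
\item The graph $\Theta_n$ is a $\tau$-HN automaton for every $\tau$ with heart $\A$. For any other stability condition, the same holds after conjugating all labels by one braid.
\end{enumerate}
\end{theorem}
We regard the path in (2) as the continued fraction expansion of $X$, and the matrix product as its $q$-deformation.
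The graph is defined in Section~\ref{sec:automaton}.
The key step is Proposition~\ref{cut}, which divides the support of a spherical object into two parts with no morphisms from the first to the second.
Tilting the heart between these parts breaks no summand of the cohomology, and forces some summands to merge.

\subsection{Pseudo-Anosov braids}
The automaton is expected in~\cite{BBL} to play the role of a train track automaton.
In Section~\ref{sec:pA} we show that it does.
Write $m_{q,\tau}$ for the $q$-mass, the sum of $q^{\phi}|Z_\tau(F)|$ over the HN factors $F$, where $\phi$ is the phase of $F$.

\begin{theorem}\label{pA}
Let $\beta\in B_{n+1}$ be pseudo-Anosov and let $X$ be spherical.
There is a $p_0$ such that the following holds for every large $k$.
For some $1\leq p\leq p_0$, the graph $\Theta_n$ has a closed path whose label is conjugate to $\beta^p$ modulo the centre, and whose matrix $A$ satisfies
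\[v(\beta^{k+pl}X)=q^{cl}DA^lw\qquad\text{for all }l\geq0.\]
Here $c\in\Z$, and the matrix $D$ and the vector $w$ have entries in $\N[q^{\pm}]$.

Consequently $\sum_{k\geq0}\HN_\tau(\beta^kX)z^k$ is a rational function of $q$ and $z$, for every $\tau$.
Moreover, for $q>0$, with $\rho$ denoting the spectral radius,
\[\lim_{k\to\infty}m_{q,\tau}(\beta^kX)^{1/k}=\big(q^c\rho(A(q))\big)^{1/p}.\]
\end{theorem}

\subsection{Types $D$ and $E$}
We do not know whether Theorem~\ref{main} extends to types $D$ and $E$; Remark~\ref{missing} explains what is missing.
In Section~\ref{sec:PL} we prove a substitute in which the transitions are piecewise linear.

\begin{theorem}\label{PL}
Consider the 2-CY category of an ADE quiver with $N$ positive roots, and a generic stability condition $\tau$ on its standard heart.
For every real $q>0$, the braid group acts on $\RR_{\geq0}^N$ by explicit homogeneous piecewise linear maps, in such a way that $X\mapsto\HN_\tau(X)(q)$ is equivariant on spherical objects.
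The ray through $\HN_\tau(X)(q)$ determines $X$ up to shift.
\end{theorem}
At $q=1$, the last statement answers in Dynkin type the question of~\cite[\S1.2]{BDL3}, whether a spherical object is determined by its HN support.

\subsection{Relationship to earlier work}
We use the curves of Khovanov and Seidel~\cite{KS}, and the spectral sequence method of Ishii and Uehara~\cite{IU}.
Arcs and their compatibility were studied by Bapat and Pilaud~\cite{BP}.
In~\cite{BDL3}, the supports of spherical objects in type $A$ are shown to form a sphere with a piecewise linear braid action.
Theorem~\ref{main} adds to this a finite system of \emph{linear} graded transitions that reaches every spherical object.

Finite folding automata for braids are well known~\cite{HS}, also with matrices over group rings~\cite{LV}.
The extra requirement here is that every vertex computes graded HN multiplicities for one fixed stability condition.
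Proposition~\ref{cut} is modelled on the expansive motions in the carpenter's rule theorem~\cite{CDR,Str}, although its proof does not use them.

Theorem~\ref{PL} builds on Lusztig's transition maps~\cite{Lus} and their interpretation by HN filtrations~\cite{BKT}.
A related braid action, which keeps the degrees separate, is that of Park on extended crystals~\cite{Park}.
The point of our theorem is that, for spherical objects, one may sum over the degrees.

\section{The cohomology of a spherical object}\label{sec:cohomology}
This section proves that supports can be cut in two.
The first two subsections apply to any ADE quiver.

\subsection{The category and its tilts}
Let $\C$ be the 2-CY category of an ADE quiver over $\mathbb{C}$.
Its standard heart $\A$ is the category of finite-dimensional modules over the preprojective algebra, with simple objects $P_i$.
We write $H(X)=\bigoplus_dH^d(X)$, and $\Ext^p(M,N)=\Hom_\C(M,N[p])$.
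For $M,N\in\A$ this group vanishes unless $0\leq p\leq2$, and it is naturally dual to $\Ext^{2-p}(N,M)$.
The Euler form is the form of the root lattice.
The twist $\s_i$ in $P_i$ satisfies $\s_iP_i=P_i[-1]$.

We use two results of~\cite{BDL2}.
Every spherical object is a braid image of some $P_i$, up to shift.
Every stability condition has heart $\A$ after applying a braid and a rotation.

The \emph{tilt} of $\A$ at a torsion pair $(\T,\F)$ is the heart
\[\A_\T=\{Y\mid H^0(Y)\in\F,\ H^1(Y)\in\T,\ H^d(Y)=0\text{ for }d\neq0,1\}.\]
The following lemma is standard.

\begin{lemma}[Tilting]\label{tilt}
For each torsion pair there is a positive braid $g=g_\T$ with $\A_\T=g\A$.
For every object $Y$, the torsion sequence of $H^d(gY)$ is
\begin{equation}\label{ses}
0\to H^1(gH^{d-1}(Y))\to H^d(gY)\to H^0(gH^d(Y))\to0.
\end{equation}
\end{lemma}
\begin{proof}
The category $\A$ has finitely many torsion classes~\cite{Miz}, and hence finitely many bricks.
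We induct on the number of bricks in $\T$.
If $\T\neq0$, it contains some $P_i$.
The tilt at $\add P_i$ is $\s_i\A$.
The heart $\A_\T$ is the tilt of $\s_i\A$ at the torsion class $\T\cap P_i^\perp$, which has fewer bricks.
This gives $g$.

The object $gY$ is filtered by the objects $gH^d(Y)[-d]$, and the $d$th of these has cohomology only in degrees $d$ and $d+1$.
The long exact sequences give~\eqref{ses}, whose outer terms lie in $\T$ and $\F$ respectively.
\end{proof}

\subsection{Rigidity}
An object $X$ has connecting morphisms $\xi_d\in\Ext^2(H^d(X),H^{d-1}(X))$.
By duality, their sum is a linear form $\xi$ on the algebra $\End(H(X))$.
The next lemma is essentially due to Ishii and Uehara~\cite{IU}.

\begin{lemma}[Rigidity]\label{rigid}
Let $X$ be spherical, and let $H=H(X)$.
\begin{enumerate}
\item We have $\Ext^1(H,H)=0$.
\item If $f\in\End(H)$ satisfies $\xi(fu-uf)=0$ for all $u\in\End(H)$, then $f$ is a scalar.
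\item If $H$ is a sum of copies of one brick $M$, then $X$ is a shift of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the spectral sequence
\[E_2^{p,k}=\bigoplus_d\Ext^p(H^d,H^{d+k})\ \Longrightarrow\ \Hom(X,X[p+k]);\]
see~\cite{IU} or~\cite[Appendix A]{BDL3}.
It has three columns.
Its only differential $d_2$ goes from column $0$ to column $2$, and sends $(f_d)$ to $(\pm\xi_{d+k}f_d\pm f_{d-1}\xi_d)$.

Column $1$ survives, and the identity of $X$ is detected in column $0$.
Since $X$ is spherical, $E_2^{1,k}=0$ for $k\leq0$.
As $E_2^{1,k}$ is dual to $E_2^{1,-k}$, we obtain (1).

Columns $0$ and $2$ have the same total dimension, so the kernel and cokernel of $d_2$ have equal dimensions.
These add up to $2$, so the kernel is a line.
The signs in $d_2$ can be absorbed by changing the signs of the $f_d$.
Thus the solutions of $\xi f=f\xi$ form a line, which is (2).

In (3), the algebra $\End(H)$ consists of $m\times m$ matrices, and $\xi=\tr(x\,\cdot\,)$ for some matrix $x$.
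The centraliser of $x$ has dimension at least $m$, so $m=1$ by (2).
\end{proof}

\subsection{Arcs}
Until Section~\ref{sec:PL} we take $\C=\C_n$.
Mark the points $0,\dots,n$ on a horizontal line, and let vertex $i$ of the quiver correspond to the segment $[i-1,i]$.

An \emph{arc} consists of endpoints $0\leq a<b\leq n$ and a function $\e\colon\{a,\dots,b\}\to\{-1,0,1\}$ that vanishes exactly at $a$ and $b$.
It passes \emph{above} the point $p$ if $\e(p)=1$, and \emph{below} $p$ if $\e(p)=-1$.
We identify it with the module that has a line at each of the vertices $a+1,\dots,b$.
For $a<p<b$, the arrow $p\to p+1$ acts by $1$ if $\e(p)=1$, and the opposite arrow acts by $1$ if $\e(p)=-1$.
All other arrows act by zero.

Arcs are exactly the spherical objects of $\A$.
For every spherical object $X$, the module $H(X)$ is a direct sum of arcs.
They are obtained by cutting the Khovanov--Seidel curve of $X$ at its U-turns; see~\cite{BP} and~\cite[Proposition 1.2]{BDL3}.
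We write $\ell(X)$ for the number of summands.

A set of arcs is \emph{compatible} if $\Ext^1$ vanishes between its members.
Supports are compatible by Lemma~\ref{rigid}.
Two arcs \emph{overlap} if they have a segment in common.
For distinct overlapping arcs, write $M<N$ if $\e_M\leq\e_N$ wherever both are defined.

\begin{lemma}[Morphisms between arcs; compare~\cite{BP}]\label{arcs}
Let $R$ be compatible, and let $R_i\subset R$ consist of the arcs that contain the segment $[i-1,i]$.
\begin{enumerate}
\item The relation $<$ is a total order on each $R_i$.
\item For distinct $M,N\in R$, the space $\Hom(M,N)$ has a basis consisting of a \emph{left map}, present exactly when $M>N$ and their left endpoints agree, and a \emph{right map}, present exactly when $M<N$ and their right endpoints agree. Each is supported on an interval that contains the corresponding common endpoint.
\end{enumerate}
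\end{lemma}
\begin{proof}
Arcs that do not overlap have no morphisms, so suppose that $M\neq N$ overlap.
The function $\delta=\e_N-\e_M$ on their common points is not identically zero.
An interval $[c,d]$ is a quotient of $M$ when $\e_M(c)\leq0\leq\e_M(d)$, and a submodule of $N$ when $\e_N(c)\geq0\geq\e_N(d)$.
Hence $\Hom(M,N)$ has a basis indexed by the intervals $[c,d]$ such that
\begin{itemize}
\item $\delta$ vanishes strictly between $c$ and $d$;
\item $\delta(c)>0$, or $c$ is a common left endpoint;
\item $\delta(d)<0$, or $d$ is a common right endpoint.
\end{itemize}
Therefore $\dim\Hom(M,N)+\dim\Hom(N,M)$ is the number of common endpoints plus the number of sign changes of $\delta$.
The Euler form is the number of common endpoints.
So $\dim\Ext^1(M,N)$ is the number of sign changes.

For $M,N\in R$ there are thus no sign changes.
This proves (2), and shows that any two members of $R_i$ are comparable.
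The relation is transitive on $R_i$ because it agrees with the lexicographic order on the words $(\e(i),\dots,\e(b);\e(i-1),\dots,\e(a))$.
\end{proof}

\subsection{Cutting the support}
\begin{definition}
A \emph{cut} of a set $R$ of arcs is a partition $R=U\sqcup V$ into non-empty sets, such that $\Hom(M,N)=0$ for all $M\in U$ and $N\in V$.
\end{definition}

\begin{prop}[Existence of cuts]\label{cut}
If a spherical object $X$ is not a shift of an arc, then $R=\supp X$ has a cut.
\end{prop}
\begin{proof}
By Lemma~\ref{rigid}(3), we have $|R|\geq2$.
Let $a$ and $b$ be the smallest and largest endpoints of arcs in $R$.

\emph{Case 1: there is an endpoint $p$, with $a<p<b$, such that no arc of $R$ passes above $p$, or none passes below $p$.}
The horizontal and vertical reflections each reverse all the morphisms in Lemma~\ref{arcs}, so they preserve the existence of a cut.
We may therefore assume that $p$ is a left endpoint and that no arc passes above it.

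We define $U$ by sweeping from left to right.
Arcs that start before $p$ are not in $U$, and arcs that start at $p$ are in $U$.
For $r>p$, the arcs that start at $r$ are all put in $U$ if some arc of $U$ passes below $r$.
Otherwise none of them is put in $U$.

We claim that $U\cap R_i$ is an upper set of $R_i$ for every $i$.
It is empty for $i\leq p$.
For $i=p+1$, the members of $U\cap R_i$ have $\e(p)=0$, while the other members of $R_i$ have $\e(p)=-1$.
Now let $r>p$, and pass from $R_r$ to $R_{r+1}$.
The arcs common to both keep their order.
The new arcs lie above those that pass below $r$, and below those that pass above $r$.
If an arc of $U$ passes below $r$, then by induction every arc passing above $r$ is in $U$, and so are the new arcs.
Otherwise, neither the new arcs nor any arc below them is in $U$.
In both cases the claim persists.

Set $V=R\setminus U$, which contains the arcs that start at $a$.
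A left map joins two arcs of the same part.
A right map goes upwards, so it cannot leave $U$.
Thus $(U,V)$ is a cut.

\emph{Case 2: arcs of $R$ pass both above and below every endpoint strictly between $a$ and $b$.}
We show that this is impossible.

Let $M^+$ be the largest element of $R_{a+1}$.
Suppose that it is the largest element of $R_p$, where $a<p<b$.
If $p$ is not an endpoint, then $R_{p+1}=R_p$.
Otherwise some arc passes above $p$, and hence so does $M^+$.
In both cases $M^+$ is the largest element of $R_{p+1}$.
So $M^+$ runs from $a$ to $b$, above all other arcs of $R$.
Similarly an arc $M^-$ runs from $a$ to $b$ below all others, and $M^+\neq M^-$ since $|R|\geq2$.
We obtain a left map $\phi\colon M^+\to M^-$ and a right map $\psi\colon M^-\to M^+$.

Consider maps between arcs of $R$ whose source or target is $M^\pm$.
By Lemma~\ref{arcs}, such a map is zero if it vanishes at the vertices $a+1$ and $b$.
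A left map of this kind vanishes at vertex $b$, since it would otherwise be an isomorphism.
Likewise a right map vanishes at vertex $a+1$.
All maps from another arc into $M^+$, and all maps from $M^-$ to another arc, are multiples of right maps.
Their composites with $\phi$ vanish at both vertices, and so are zero.
Symmetrically, $\psi$ composes to zero with every map between distinct arcs.

Write $H(X)=\bigoplus_{M\in R}M\otimes W_M$, and put $W^\pm=W_{M^\pm}$.
Then $\End(H(X))$ is the direct sum of $\prod_M\End(W_M)$ and the span $J$ of the maps between distinct arcs.
We have shown that
\[I=\phi\otimes\Hom(W^+,W^-)\ \oplus\ \psi\otimes\Hom(W^-,W^+)\]
is a non-zero ideal with $IJ=JI=0$.
Define $x\colon W^-\to W^+$ and $y\colon W^+\to W^-$ by
\[\xi(\phi\otimes u)=\tr(xu),\qquad\xi(\psi\otimes u')=\tr(yu'),\]
and put $f=\phi\otimes y+\psi\otimes x$.
For $h\in\prod_M\End(W_M)$ with components $h^\pm$ on $W^\pm$, we have
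\[\xi(hf-fh)=\tr\big(x(h^-y-yh^+)\big)+\tr\big(y(h^+x-xh^-)\big)=0.\]
Since $f$ also commutes with $J$, Lemma~\ref{rigid}(2) shows that $f$ is a scalar.
Hence $x=y=0$.
But then $\xi$ vanishes on the ideal $I$, and the same lemma makes every element of $I$ a scalar.
This is a contradiction.
\end{proof}

\section{An automaton for the category $\C_n$}\label{sec:automaton}
We now define $\Theta_n$ and prove Theorem~\ref{main}.

\subsection{The construction}
The automaton is given by the following data.
\begin{enumerate}
\item The vertices are the compatible sets of arcs that have one element or admit a cut. The set $S_R$ consists of the spherical objects with support $R$, and the coordinate map is $v\colon S_R\to\Z[q^\pm]^R$.
\item For each vertex $R$ with $|R|\geq2$, fix a cut $(U,V)$. Let $\T$ be the smallest torsion class containing $U$, so that $V\subset\F$. Set $g_R=g_\T$.
\item For such an $R$, there is one edge $e\colon R'\to R$ whenever the indecomposable summands of $\bigoplus_{M\in R'}H(g_RM)$ are exactly the members of $R$. There are no other edges.
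\item The label of $e$ is $g_e=g_R$. The matrix $A_e$ has the columns $v(g_RM)$, for $M\in R'$.
\end{enumerate}
The graph is finite, and the entries of $A_e$ lie in $\N+\N q^{-1}$.

\begin{prop}[Linearity]\label{linear}
Let $e\colon R'\to R$ be an edge, and let $Y$ be spherical with $\supp Y\subset R'$.
Then $v(g_eY)=A_ev(Y)$.
In particular $\supp(g_eY)\subset R$, with equality if $\supp Y=R'$.
\end{prop}
\begin{proof}
The outer terms of~\eqref{ses} are sums of members of $R$.
Since $R$ is compatible, the sequence splits.
Count its summands with weight $q^{-d}$, and sum over $d$.
\end{proof}

\subsection{The continued fraction expansion of a spherical object}
The next statement is one step of a Euclidean algorithm.

\begin{prop}[Reduction]\label{reduce}
Let $X$ be spherical and not a shift of an arc.
Put $R=\supp X$ and $Y=g_R^{-1}X$.
Then $\Theta_n$ has an edge $\supp Y\to R$, and $\ell(Y)<\ell(X)$.
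\end{prop}
\begin{proof}
Both supports are vertices, by Proposition~\ref{cut}.
Write $g=g_R$.
The torsion part of $H^d(X)$ is the sum of its summands in $U$, and the torsion-free part is the sum of those in $V$.
So~\eqref{ses} splits, and $H(gH(Y))\cong H(X)$.
This gives the edge, and also the inequality
\[\ell(X)=\sum_Mv_M(Y)(1)\,\ell(gM)\geq\ell(Y).\]

Suppose that equality holds.
Then the objects $gM$, for $M\in\supp Y$, are exactly the arcs $N'\in V$ and the shifts $N[-1]$ of the arcs $N\in U$.
Since $H(Y)$ has no self-extensions,
\[\Hom(N',N)=\Ext^1(N',N[-1])=0.\]
Thus there are no morphisms between $U$ and $V$ in either direction.
The projection onto the summands in $U$ is then central in $\End(H(X))$, contradicting Lemma~\ref{rigid}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) is Proposition~\ref{linear}.

In (2), a path exists by Proposition~\ref{reduce} and induction on $\ell(X)$, and the formula follows from (1).
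For uniqueness, note that any path representing $X$ ends at $R=\supp X$.
If $|R|=1$, the path is empty, since no edge ends at $R$.
Otherwise its last edge has label $g_R$, and hence has source $\supp(g_R^{-1}X)$.
This determines the last edge, and we conclude by induction.

For (3), suppose first that $\tau$ has heart $\A$.
The HN filtration refines the filtration by cohomology, and it respects direct sums.
Hence
\begin{equation}\label{anytau}
\HN_\tau(X)=\sum_Mv_M(X)\HN_\tau(M),
\end{equation}
which is linear in $v(X)$.
The heart of an arbitrary $\tau$ is a braid image of a shift of a tilt of $\A$.
Since $\A[-1]$ is itself a tilt, Lemma~\ref{tilt} shows that this heart is $h\A$ for some braid $h$.
We then use the sets $hS_R$, the coordinates $v(h^{-1}\,\cdot\,)$, and the labels $hg_eh^{-1}$.
\end{proof}

\begin{example}
Let $n=2$, and let $E=\s_1P_2$ be the arc that passes above the point $1$.
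The vertex $R=\{P_1,E\}$ has the unique cut $U=\{P_1\}$, so $g_R=\s_1$.
We have $H^0(\s_1E)=E$ and $H^1(\s_1E)=P_1$.
The edges into $R$ therefore come from $\{E\}$, $\{P_1,E\}$, and $\{E,P_2\}$, with matrices
\[\begin{pmatrix}q^{-1}\\1\end{pmatrix},\qquad
\begin{pmatrix}q^{-1}&q^{-1}\\0&1\end{pmatrix},\qquad
\begin{pmatrix}q^{-1}&0\\1&1\end{pmatrix}.\]
The two square matrices also occur in the automaton that produces the $q$-rationals in~\cite{BBL}.
\end{example}

\begin{remark}\label{missing}
The proofs in this section use type $A$ in only two ways.
Only finitely many indecomposable modules occur in the cohomology of spherical objects, and supports have cuts.
We have proved neither statement in types $D$ and $E$.
There the summands need not be spherical, as noted for $D_4$ in~\cite{BDL3}.
\end{remark}

\section{The dynamics of pseudo-Anosov braids}\label{sec:pA}
To prove Theorem~\ref{pA}, we show that the expansion of $\beta^kX$ stays close to the powers of $\beta$.
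Throughout this section $n\geq2$, and $Z$ is the centre of $B_{n+1}$.

\subsection{Curves and foliations}
Put $\hom(Y,Y')=\sum_k\dim\Hom(Y,Y'[k])$.
By~\cite{KS} and transitivity, spherical objects up to shift correspond equivariantly to isotopy classes of embedded paths that join two marked points of the disk.
Let $c_Y$ be the boundary of a neighbourhood of the path of $Y$.
Unless $Y'$ is a shift of $Y$, the geometric intersection number $\iota(c_Y,c_{Y'})$ equals $2\hom(Y,Y')$.

A braid that fixes every $P_i$ up to shift commutes with every $\s_i$, so it lies in $Z$.
Conversely, an element of $Z$ fixes $c_{P_1}$, and so acts on all spherical objects by one and the same shift.

Let $\lambda>1$ be the dilatation of $\beta$, and let $\mu^\pm$ be its invariant measured foliations.
We use the following facts from Thurston's theory~\cite{FLP}.
\begin{enumerate}
\item[(a)] The length of $\beta^k(c_X)$ is $O(\lambda^k)$. Hence $\ell(\beta^kX)=O(\lambda^k)$.
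\item[(b)] The limits
\[u^\pm(Y)=\lim_{k\to\infty}\lambda^{-k}\hom(\beta^{\pm k}X,Y)\]
exist and are fixed positive multiples of $\iota(\mu^\pm,c_Y)>0$.
\item[(c)] If $\nu$ is $\mu^-$ or an essential closed curve, then $\iota(\mu^+,\cdot)+\iota(\nu,\cdot)$ is a proper function on measured foliations. Hence only finitely many curves satisfy any given upper bound on it.
\end{enumerate}
By definition, $u^\pm(\beta Y)=\lambda^{\mp1}u^\pm(Y)$.
Since $\hom$ is subadditive on triangles, $u^-(Y)$ is at most a constant times $\ell(Y)$.

\subsection{Closed paths}
Apply Proposition~\ref{reduce} to $\beta^kX$ a total of $r$ times, and write the result as
\[\beta^kX=G_{k,r}X_{k,r}.\]
Here $G_{k,r}$ is the label of a path of length $r$ that starts at $R_{k,r}=\supp X_{k,r}$.
The objects $\beta^kX$ are distinct up to shift, and there are finitely many paths of each length.
So for each $r$, these data are defined for all large $k$.

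\begin{lemma}[Recurrence]\label{recurrence}
There is a $p_0$ such that, for every large $k$, we can find $r<r'$ and $1\leq p\leq p_0$ with
\[R_{k,r}=R_{k,r'}\qquad\text{and}\qquad G_{k,r'}\in\beta^pG_{k,r}Z.\]
\end{lemma}
\begin{proof}
It suffices to find a $p_0$ such that every infinite set of indices $k$ contains one with this property.
All constants below depend only on $\beta$ and $X$.

Given an infinite set of indices, use (a) and a diagonal argument to pass to a subsequence with the following properties.
For each $r$, the pair $(R_{k,r},G_{k,r})$ is eventually a constant $(R_r,G_r)$, and the limit
\[x_r=\lim_k\lambda^{-k}v(X_{k,r})(1)\]
exists.
Let $s_r$ be the sum of the entries of $x_r$.
The sequence $s_r$ is non-increasing, and $s_0$ is bounded by a constant.

Let $K$ be the largest value of $\hom$ on a pair of arcs.
For every arc $N$, we have $\hom(\beta^kX,G_rN)=\hom(X_{k,r},N)\leq K\ell(X_{k,r})$.
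Thus
\begin{equation}\label{upper}
0<u^+(G_rN)\leq Ks_r.
\end{equation}
Choose the integer $j_r$ so that $\lambda^{-1}<\lambda^{j_r}s_r\leq1$, and set $h_r=\beta^{-j_r}G_r$.
By~\eqref{upper}, we have $u^+(h_rN)\leq K$ for every arc $N$.

Proposition~\ref{linear}, applied along the path to $X_{k,r}$ and to each $M\in R_r$, gives
\[\sum_{M\in R_r}x_{r,M}\,\ell(G_rM)=s_0.\]
Take $M$ with $x_{r,M}$ largest.
Then $\ell(G_rM)\leq C/s_r$, and so
\[u^-(h_rM)=\lambda^{-j_r}u^-(G_rM)\leq C'.\]
By (c) with $\nu=\mu^-$, there are finitely many possibilities for $h_rM$ up to shift.
Each $h_rP_i$ satisfies $u^+(h_rP_i)\leq K$ and $\hom(h_rM,h_rP_i)\leq K$.
By (c) with $\nu=c_{h_rM}$, there are finitely many possibilities for these objects too.
Hence $h_r$ lies in a finite subset $\mathcal{E}$ of $B_{n+1}/Z$, independent of $r$ and of the subsequence.

Let $r_0$ be $|\mathcal{E}|$ times the number of vertices of $\Theta_n$.
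There are $0\leq r<r'\leq r_0$ with $R_r=R_{r'}$ and $h_rZ=h_{r'}Z$.
Then $G_{r'}\in\beta^pG_rZ$, where $p=j_{r'}-j_r\geq0$.
If $p$ were zero, then $X_{k,r'}$ would be a shift of $X_{k,r}$, although $\ell$ strictly decreases.
So $p\geq1$.
Finally, $G_r$ and $G_{r'}$ are labels of paths of length at most $r_0$, and the powers of $\beta$ are distinct modulo $Z$.
This bounds $p$ by a constant $p_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pA}]
Take $k,r,r',p$ as in Lemma~\ref{recurrence}, and put $G=G_{k,r}$.
The part of the expansion from $R_{k,r'}$ to $R_{k,r}$ is a closed path.
Its label is $\gamma=G^{-1}\beta^pG\zeta^{-1}$ for some $\zeta\in Z$.
Let $A$ be its matrix, let $D$ be the matrix of the path labelled $G$, and let $w=v(X_{k,r})$.
If $\zeta$ acts by the shift $[c]$, then
\[\beta^{k+pl}X=G\gamma^lX_{k,r}[cl].\]
Proposition~\ref{linear} now gives the stated formula.

Apply this to one large $k$ in each residue class modulo $p_0!$.
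It follows that $\sum_kv(\beta^kX)z^k$ is rational.
For a stability condition with heart $h\A$, apply this to $h^{-1}\beta h$ and $h^{-1}X$, and use~\eqref{anytau}.

Finally, fix $q>0$.
On spherical objects, $m_{q,\tau}(Y)$ and $\sum_Mv_M(Y)(q)$ are both comparable to $\sum_dq^{-d}\dim H^d(Y)$.
The last quantity changes by a bounded factor under any fixed braid, so it suffices to take the limit along $k+pl$.
The entries of $w(q)$ are positive, and $D(q)$ is non-negative with no zero column.
So the sum of the entries of $DA^lw$ is comparable to $\|A(q)^l\|$, and the limit follows.
\end{proof}

\section{A family of piecewise linear actions in Dynkin type}\label{sec:PL}
We return to an arbitrary ADE quiver and prove Theorem~\ref{PL}.

\subsection{The deformed action on Lusztig data}
Let $\bi=(i_1,\dots,i_N)$ range over the reduced words of the longest element $w_0$ of the Weyl group.
Let $\cL$ be the set of families of vectors $a^\bi\in\RR_{\geq0}^N$ that obey two rules.
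A move $ij\to ji$ swaps the two corresponding coordinates.
A move $iji\to jij$ acts on the three corresponding coordinates by
\begin{equation}\label{lusztig}
(x,y,z)\mapsto\big(y+z-\min(x,z),\ \min(x,z),\ x+y-\min(x,z)\big).
\end{equation}
Each projection $\cL\to\RR_{\geq0}^N$ is a bijection.
This is proved for integer points in~\cite{Lus}, and extends by homogeneity and continuity.

Define $i^*$ by $s_{i^*}=w_0s_iw_0$, and put $\bi'=(i_2,\dots,i_N,i_1^*)$.
For $q>0$ and $a\in\cL$, define $\s_{i_1}a$ by
\begin{equation}\label{rotate}
(\s_{i_1}a)^\bi=\big(q^{-1}a_N^{\bi'},\,a_1^{\bi'},\dots,a_{N-1}^{\bi'}\big).
\end{equation}

\begin{lemma}
Formula~\eqref{rotate} defines an action of the braid group on $\cL$.
\end{lemma}
\begin{proof}
Two words that begin with $i$ are joined by moves not involving the first letter, and these moves commute with~\eqref{rotate}.
So $\s_i$ is a well-defined bijection.
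The product $\s_{i_1}\cdots\s_{i_m}$ takes the coordinates for $(i_{m+1},\dots,i_N,i_1^*,\dots,i_m^*)$ to those for $\bi$.
It does so by moving the last $m$ entries to the front and multiplying them by $q^{-1}$.
The transition maps are homogeneous, so they commute with this operation.
Taking $m=2$ and $m=3$ gives the braid relations.
\end{proof}

\subsection{Equivariance}
For a reduced word $\bi$, put $E_k^\bi=\s_{i_1}\cdots\s_{i_{k-1}}P_{i_k}$.
We recall the following from~\cite{BKT,Miz}.
These objects lie in $\A$, and $\Hom(E_j^\bi,E_k^\bi)=0$ for $j<k$.
Every module has a unique increasing filtration whose $k$th factor is a sum of copies of $E^\bi_k$.
For a generic $\tau$ with heart $\A$, the HN filtration is of this form for some $\bi$.

Let $a_k^\bi(X)$ count the copies of $E_k^\bi$ in the modules $H^d(X)$, with weight $q^{-d}$.
Then $\HN_\tau(X)=a^\bi(X)$ for the word associated to $\tau$.

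\begin{proof}[Proof of Theorem~\ref{PL}]
The twist $\s_{i_1}$ sends $E_k^{\bi'}$ to $E_{k+1}^\bi$ for $k<N$.
It sends $E_N^{\bi'}=P_{i_1}$ to $E_1^\bi[-1]$.
So it carries the filtration of $X$ by shifts of the $E^{\bi'}_k$ to the filtration of $\s_{i_1}X$ by shifts of the $E^\bi_k$, in the correct order.
Thus the vectors $a^\bi(X)$ satisfy~\eqref{rotate}.

We must check that for spherical $X$, their values at $q$ form a point of $\cL$.
By~\eqref{rotate}, and after replacing $X$ by another spherical object, it is enough to treat a move at the start of the word.
A move $ij\to ji$ swaps two objects with no morphisms or extensions between them.

For a move $iji\to jij$, the objects $E_k$ with $k>3$ do not change.
For both words, the first three factors of $H=H(X)$ make up the largest submodule $H'$ supported at the vertices $i$ and $j$.
Since $\Hom(H',H/H')=0$, Mukai's lemma (see~\cite{BDL3}) gives
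\[\dim\Ext^1(H',H')\leq\dim\Ext^1(H,H)=0.\]
The module $H'$ is a sum of copies of $P_i$, $P_j$, $\s_iP_j$, and $\s_jP_i$.
Let $b,b',f,f'\in\N[q^\pm]$ be their graded multiplicities.
As $\Ext^1(P_i,P_j)\neq0$, one of the polynomials $b,b'$ is zero.
The first three coordinates for the two words are
\[(b+f',\,f,\,b'+f')\qquad\text{and}\qquad(b'+f,\,f',\,b+f).\]
At every $q>0$ we have $\min(b+f',b'+f')=f'$, so these are related by~\eqref{lusztig}.
This proves equivariance.

Finally, suppose that spherical objects $X$ and $Y$ give the same ray.
Choose a braid $g$ such that $gX$ is a shift of some $P_i$, and a word $\bi$ that begins with $i$.
The action is homogeneous, so only the first coordinate of $a^\bi(gY)$ is non-zero.
Thus $H(gY)$ is a sum of copies of $P_i$.
By Lemma~\ref{rigid}(3), the object $gY$ is a shift of $P_i$, and so $Y$ is a shift of $X$.
\end{proof}

\end{document}
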